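# Tame tangles are finitely generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tame tangles are embedded manifolds whose critical behaviour under a full flag of projections is recorded by a finite combinatorial object, a truss. They have infinitely many kinds of singular points, already for surfaces in 3-space. We prove that in each dimension finitely many kinds suffice. Every tame tangle has a single-sheeted perturbation in which the neighbourhood of every cell, in the tangle and in each of its projections, has size bounded in terms of the ambient dimension alone. It follows that there are only finitely many stable tangle singularities in any given dimension and codimension, which is the finiteness conjectured by Dorn and Douglas. The proof combines a rigidity property of framed cones, the finite type of piecewise linear Thom spaces, and a general position argument carried out one projection at a time.

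## Introduction

A knot diagram is assembled from cups, caps and crossings. A surface in 3-space is assembled from extrema, saddles and cusps, together with the ways in which their projections cross. Lists of this kind make diagrammatic calculation possible, and they supply the generators of tangle and cobordism categories.

Dorn and Douglas [DD] built a framework in which to ask for such lists in all dimensions. They introduced tame tangles, classified them by trusses, and called a singularity *stable* if it cannot be perturbed into strictly smaller ones. Their paper ends with the conjecture that, in each dimension and codimension, the stable singularities fall into finitely many classes, which can be listed constructively. We prove the finiteness, as a consequence of a global theorem about all tame tangles.

### I.1 Overview

The *star* of a cell is the set of cells whose closure contains it. We call a perturbation *faithful* if exactly one sheet of the perturbed tangle converges to each top-dimensional cell of the original. This rules out, for example, replacing a tangle by thin doubles of its pieces.

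**Theorem 1 (Finite generation).** *For every $n$ there is a number $N(n)$ with the following property. Every tame tangle in dimension $n$ has a faithful perturbation to a locally flat PL tangle in whose truss every star, at every level, has at most $N(n)$ elements. If all points of the given tangle have transversal dimension at least $r$, so do all points of the perturbed one.*

Thus one finite list of local forms serves for all tangles. Since the bound holds at every level, it also controls coherences such as braids and their higher analogues. By the last sentence of the theorem, coherences are perturbed to coherences.

**Theorem 2 (Finiteness of stable singularities).** *For every dimension $m$ and codimension $p$ there are only finitely many stable $m$-tangle singularities in codimension $p$, even before passing to $\mathscr F$-equivalence classes. This remains true if stability is tested only against faithful perturbations. It also remains true if cardinality is replaced by any numerical complexity of stratified trusses with finite sublevel sets.*

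There are three difficulties.

1. Tame singularities are arbitrary PL cones, so jet transversality is not available. We replace the singular strata, in order of codimension, by fillings drawn from a finite supply (§3).
2. A small deformation need not be a perturbation, because a perturbation must collapse onto the given truss at every level. We secure this by keeping all data constant across a system of cuts dual to the given mesh (§1, §4).
3. The size of a star also counts coincidences between distant parts of the tangle under iterated projection. We remove these one level at a time, subdividing afresh at each level (§4).

**Disclaimer.** We do not compute $N(n)$, and we give no algorithm that lists the stable singularities uniformly in $m$ and $p$. In that sense the constructive clause of the conjecture remains open. As in the definition in [DD], our perturbations may change the topology of the tangle manifold.

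### I.2 Related work

**Tangles and singularities.** In [DD] the stable singularities are classified in ambient dimension at most 3. A proof is outlined there for surfaces in 4-space, and a list is proposed for 3-manifolds in 4-space. For generic *smooth* maps, finiteness up to topological equivalence goes back to Thom, Mather and Varchenko; see Nakai [Na] for composite maps. Roseman [Ro] obtained finite sets of moves for smooth knots under one projection. Heidemann [He] studies the critical points of isotopies of manifold diagrams. We use none of these smooth or categorical results.

**Bounded PL geometry.** Manifolds with finitely many local patterns are studied by Cooper and Thurston [CT] and by Manin and Weinberger [MW]. Our complex of patterns in Proposition 3.3 is in the spirit of Levitt and Rourke [LR]. Replacing cones by fillings, stratum by stratum, is the resolution method of Sullivan [Su] and Cohen [Co]. Linear interpolation of charts is Whitehead's method of triangulation. What is new here is carrying out these constructions compatibly with a full flag of projections and with a prescribed truss.

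### I.3 Outlook

Two questions remain. The first is to make $N(n)$ effective, and to find small lists. The second is whether Theorem 1 holds for fiber bundle perturbations in codimension other than 2. Our method would require a version of Proposition 3.3 with isotopy in place of cobordism.

### I.4 Reader's guide

Section 1 recalls what we need from [DD] and [FCT], and gives a geometric criterion for perturbations. Section 2 develops the PL tools. Section 3 reduces the singularities to a finite set. Section 4 treats the projections and proves the theorems.

## 1 Meshes, trusses, and perturbations

### 1.1 Meshes and trusses

**Convention 1.1 (Coordinates and levels).** We number the coordinates of $\mathbb R^n$ by categorical direction, reversing the order of [DD]. *Level $j$* is the space with coordinates $x_{\ge j}=(x_j,\dots,x_n)$, and $\pi_j$ is the projection to it. Level $n+1$ is a point. A set is *finite over level $j$* if $\pi_j$ is locally finite-to-one on it.

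A map $\psi=(\psi_1,\dots,\psi_k)$ from an open subset of $\mathbb R^n$ to $\mathbb R^k$, with $k\le n$, is *framed* if locally each $\psi_i$ is independent of $x_1,\dots,x_{i-1}$ and strictly increasing in $x_i$. From §2 on, maps are PL unless stated otherwise. We write $\operatorname{med}$ for the median of three numbers.

**Recollection 1.2 (Meshes).** An open mesh decomposes each level into finitely many cells. Over a cell of level $j+1$, the cells of level $j$ are the graphs of continuous functions $s_1<\dots<s_r$, which we call *walls*, and the complementary *bands*. A wall extends continuously over the closure of its base cell, and this extension is a union of walls.

Write $x\le y$ if $y\subset\overline x$. The resulting tower of posets is the truss $T$, and $T^j$ denotes its poset at level $j$. A stratification refined by a mesh is called *tame*. We use the following results of [FCT, Ch. 5], recalled in [DD, §§1.4, 2.1.3, 3.1].

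- **(M1)** A tame stratification has a unique coarsest refining mesh. A refining mesh is the coarsest one exactly when its stratified truss is normalized.
- **(M2)** Normalized stratified trusses classify tame stratifications up to framed homeomorphism. Each has a PL model, and framed homeomorphic PL models are PL framed homeomorphic.

Eliminating $x_1,x_2,\dots$ in turn extends any finite hyperplane arrangement to a mesh. Its size is bounded in terms of $n$ and the number of hyperplanes. If the hyperplanes pass through $0$, its cells are cones.

**Lemma 1.3 (Flat points are not walls).** *If a tame stratification is independent of $x_j$ over a neighbourhood of a point $z$ of level $j$, then $z$ lies on no wall of the coarsest mesh.*

*Proof.* There is a framed automorphism of the stratification that changes only $x_j$ and moves $z$. By (M1) it preserves the coarsest mesh. It therefore permutes the finitely many wall points on the $x_j$-line through $z$, preserving their order, and so fixes them. ∎

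### 1.2 Perturbations

**Recollection 1.4 (Perturbations and stability, [DD, §3.2]).** Tame $m$-tangles in dimension $n$ are classified by tangle trusses $(T,Q)$. Here $Q\subset T^1$ is the upward closed set of cells in the tangle manifold. We put $p=n-m\ge1$.

A *perturbation* $(T,Q)\rightharpoonup(T',Q')$ is a bundle of tangle trusses over $(0\leftarrow1)$ whose generic fiber surjects onto its special fiber. Explicitly, it consists of relations $x'\to x$ between $T'^j$ and $T^j$, for all $j$, satisfying the following.

- **(P1)** If $x''\le x'\to x\le x_1$, then $x''\to x_1$. Related cells have related projections.
- **(P2)** Over a related pair $y'\to y$, each wall of $T'$ is related to exactly one cell, which is a wall. Each band of $T$ is related to exactly one cell, which is a band. Related pairs do not cross.
- **(P3)** If $x'\in Q'$ and $x'\to x$, then $x\in Q$. Every $x\in Q$ arises in this way.

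The perturbation is *faithful* if each $m$-dimensional cell of $Q$ is related to exactly one cell of $Q'$.

A *singularity* is a tangle truss that is a cone truss. It is *stable* if it has no perturbation with $\#Q'^{\le x}<\#Q$ for all $x\in Q'$.

**Construction 1.5 (Dual cells and cuts).** Realize $T$ as the interior of the order complex of its compactification [DD, §2.2.3]. Use coordinates, linear on simplices, in which this complex is the cube $[-1,1]^n$. Let $W$ be the union of the cells in $Q$.

For $x\in T^j$, the *dual cell* $D(x)$ is the order complex of the star of $x$. It is compact, and lies in the union of the cells of that star. Let $K^j$ be the union of the dual cells of level $j$, and put $K=K^1$.

The dual cells are the closed cells of the mesh of the dual truss. So, over $D(y)$, the duals of the bands over $y$ are the graphs of continuous functions $c_0\le\dots\le c_r$. The duals of the walls over $y$ are the regions between consecutive graphs.

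We call these graphs *cuts*, and write $\Gamma_j$ for the union of the cuts of level $j$. It is a compact polyhedron, finite over level $j+1$. It misses the walls of $T$, because the star of a band consists of bands.

**Proposition 1.6 (Recognizing perturbations).** *Let $T'$ be the truss of an open mesh on a neighbourhood of $K$. Suppose that, for each $j$, its walls of level $j$ miss $\Gamma_j$, and that over $K^{j+1}$ they lie in $K^j$. Define $x'\to x$ to mean $x'\cap D(x)\ne\emptyset$. Then (P1) and (P2) hold.*

*Proof.* By descending induction on the level we prove (P2), together with the following claim.

> If $x'\cap D(x)$ is nonempty, then it is connected, and it lies in the closure of $x''\cap D(x)$ for every $x''\le x'$.

Let $y'\to y$. Over the connected set $y'\cap D(y)$, the walls of $T'$ are continuous functions. They lie between $c_0$ and $c_r$ and never meet a cut, so their order relative to the cuts is constant. This gives (P2). It also shows that $x'\cap D(x)$ is either empty or a family of intervals over $y'\cap D(y)$ admitting a continuous section. Hence it is connected.

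Let $z\in x'\cap D(x)$ lie over $b$, and let $x''\le x'$ lie over $y''$. By induction there are points $b_i\to b$ in $y''\cap D(y)$. Since walls extend continuously, there are points $z_i\in x''$ over $b_i$ with $z_i\to z$.

If $z$ is on no cut, then eventually $z_i\in D(x)$. If $z$ is on a cut, then no wall passes near $z$. We may then move $z_i$ slightly along its fiber into $D(x)$ without leaving $x''$. This proves the claim.

Condition (P1) follows from the claim, from $D(x)\subset D(x_1)$ for $x\le x_1$, and from the fact that dual cells project to dual cells. ∎

## 2 Framed conical polyhedra

### 2.1 Types, bounds, and cut-off functions

**Definition 2.1 (Critical loci).** Let $V$ be a closed polyhedron of positive codimension in an open subset of $\mathbb R^n$. It is *$k$-trivial* at $x$ if $V=\psi^{-1}(V_0)$ near $x$, for a framed map $\psi$ to $\mathbb R^k$ and a polyhedron $V_0\subset\mathbb R^k$.

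Let $Z_j(V)$ be the set of points at which $V$ is not $(j-1)$-trivial. These sets are closed subpolyhedra $V=Z_1\supset Z_2\supset\cdots$, since the germ of $V$ is constant along each open simplex of a triangulation. We call $V$ *framed conical* if each $Z_j$ is finite over level $j+1$.

**Observation 2.2 (Types).** For framed $\psi$ we have $Z_j(\psi^{-1}V_0)=\psi^{-1}Z_j(V_0)$. One inclusion follows by composing framed maps. The other follows by restricting to a slice on which $x_{>k}$ is constant.

Suppose $V$ is framed conical and $x\in Z_k\setminus Z_{k+1}$. Then $V_0$ can be taken to be a framed conical cone with $Z_k(V_0)=\{0\}$. Its germ up to framed homeomorphism is that of the slice through $x$. We call this the *type* of $x$, and call $k$ the *dimension* of the type. Points outside $V$ have the empty type, of dimension $0$.

Fix a cone $V_\sigma$ of each type $\sigma$. A *chart* at a point of type $\sigma$ is a germ of a framed map $\psi$, vanishing at that point, with $V=\psi^{-1}(V_\sigma)$. The points of type $\sigma$ locally form a graph over level $k+1$. A homeomorphism of the local form $x\mapsto x+\xi(x_{>k})$ preserves $k$-triviality and types of dimension $k$.

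A framed conical PL manifold is framed transversal in the sense of [DD], and its points outside $Z_{k+1}$ have transversal dimension at least $n-k$.

Conversely, let $W$ be as in Construction 1.5. By (M2), the transversality charts of $W$ can be chosen PL. Hence $Z_j(W)$ lies in the set of points of transversal dimension at most $n-j$. That set is a union of cells and is finite over level $j+1$, so it lies over the walls of level $j$. Thus $W$ is framed conical, and
$$\pi_jZ_j(W)\cap\Gamma_j=\emptyset. \tag{1}$$

**Terminology 2.3 (Bounded, flat, small).** A collection of polyhedra and PL maps is *$C$-bounded* if near every point it is defined by $C$ hyperplanes. This means that the polyhedra are unions of cells of their arrangement, and the maps are affine on these cells.

*Bounded* means bounded by a constant that depends only on $n$ and on previously fixed bounds and finite data, and never on the tangle at hand. Boundedness survives a bounded number of compositions, inverses, preimages, unions, intersections, maxima and minima. By (M2) and Recollection 1.2, only finitely many types occur in $C$-bounded framed conical polyhedra.

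Let $E=(E_j)$ consist of compact polyhedra, with $E_j$ in level $j$ and finite over level $j+1$. A set or map is *flat along $E$* if, for each $j$, it is independent of $x_j$ near every point of $\pi_j^{-1}(E_j)$. If $E_j\supset\pi_jZ_j$ for all $j$, then a flat function is independent of $x_1,\dots,x_k$ near $Z_k$. Here and below, $Z_j$ is tacitly intersected with a compact neighbourhood of the region under discussion.

An *isotopy* is a family $V_s$ that has local charts depending continuously on $s$. It is *small* if each $Z_j(V_s)$ stays in a prescribed neighbourhood of $Z_j(V_0)$.

**Lemma 2.4 (Flat bumps).** *Given $E$, there are arbitrarily small $\delta_1,\dots,\delta_n>0$ with the following property. For each cell $\alpha$ of the lattice $\prod\delta_j\mathbb Z$ there is a function $\beta_\alpha:\mathbb R^n\to[0,1]$ that is flat along $E$, equals $1$ on $\alpha$, is supported in the interior of the concentric box $3\alpha$, and has boundedly many linear pieces.*

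*Proof.* Each $E_j$ is a finite union of graphs of affine functions on polytopes. Choose $\delta_1,\delta_2,\dots$ in this order. We can arrange that, over the projection of any box $3\alpha$ to level $j+1$, the $x_j$-coordinates of $E_j$ form a closed set of measure less than $\delta_j$.

On each side of $\alpha$ there is then an $x_j$-interval inside $3\alpha$ that avoids this set. Let $b_j(x_j)$ be the trapezoid function sloping only on these two intervals. Put $\beta_\alpha=\min_jb_j$. ∎

Taking maxima, we obtain bounded flat functions that equal $1$ near a given compact set and are supported in a given neighbourhood of it.

### 2.2 Atlases

**Lemma 2.5 (Monotone extension).** *Let $P$ be a compact polyhedron and $R\subset\mathbb R\times P$ a compact subpolyhedron. Every PL function $f$ on $R$ that is strictly increasing on each fiber over $P$ extends to such a function on $\mathbb R\times P$.*

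*Proof.* Suppose $u$ and $v\ge0$ are PL functions on a compact polyhedron, with $u\le0$ wherever $v=0$. Then $u\le Lv$ for some $L$, as one checks on the vertices of a common triangulation.

Applied to pairs of points in a fiber, this shows that $g=f-\epsilon t$ is weakly increasing on fibers for some $\epsilon>0$. Applied to all pairs of points, it gives $L$ such that
$$g(t',q')-g(t,q)\le L\big(|q-q'|_\infty+(t'-t)_+\big)$$
on $R$. Now use McShane's formula:
$$F(t,q)=\epsilon t+\max_{(t',q')\in R}\Big(g(t',q')-L|q-q'|_\infty-L(t'-t)_+\Big).$$
This function is PL, is strictly increasing in $t$, and agrees with $f$ on $R$. ∎

**Lemma 2.6 (Rigidity of framed cones).** *On the set of points of type $\sigma$, the sheaf of charts is soft: a chart given near a closed subset extends to the whole set.*

*Proof.* Softness is a local property. Two charts differ by a PL family of germs of framed automorphisms of $(\mathbb R^k,V_\sigma,0)$. It therefore suffices to extend such a family $g_a$ from a compact polyhedron $A$ to a larger compact polyhedron $P$.

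Let $M$ be the coarsest mesh of $(\mathbb R^k,V_\sigma,0)$. It coarsens a mesh of linear hyperplanes, so its cells are polyhedral cones.

*The family preserves every cell of $M$ near $0$.* Take a box $N=\prod(-\delta_j,\delta_j)$ with $\delta_1\gg\delta_2\gg\cdots$. At every level, $N$ contains all walls lying over its projection to the next level. The same holds for every $g_a(N)$, since the functions $g_{a,j}(\pm\delta_j,0)$ stay away from zero.

So $M$ restricts, on $N$ and on $g_a(N)$, to meshes with the same stratified truss as $M$. By (M1) these restrictions are coarsest meshes, and $g_a$ carries one to the other. It preserves the order of each fiber, hence it preserves each cell.

*Extension.* Suppose the components of index greater than $j$ have been extended to a cell-preserving family $G_{>j}$ over $P$. Prescribe $G_j$ to be $g_j$ over $A$. On each wall $x_j=s(y)$, prescribe
$$G_j(s(y),y,q)=s\big(G_{>j}(y,q)\big).$$
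Since walls extend continuously to walls, this defines a PL function on a compact polyhedron near $0$. It is strictly increasing on fibers, so Lemma 2.5 extends it. The extension preserves walls, and therefore bands. At $j=1$ we obtain a family that preserves $V_\sigma$ and $0$. ∎

**Construction 2.7 (Atlases).** An *atlas* on $V$ assigns a chart $\psi_x$ to every point $x$, so that
$$\psi_{x'}=\psi^\sigma_{\psi_x(x')}\circ\psi_x\qquad\text{for $x'$ near $x$}.$$
Here $\sigma$ is the type of $x$, and $\psi^\sigma$ is a fixed *model atlas* on $V_\sigma$ with $\psi^\sigma_0=\mathrm{id}$.

Atlases exist once the model atlases of the relevant types are chosen. Indeed, suppose an atlas is given near $Z_{k+1}$. Extend its charts over $Z_k\setminus Z_{k+1}$ by Lemma 2.6, and pull back the model atlases to get an atlas near $Z_k$.

We choose the model atlases by induction on dimension. To do so, run the same argument on the compact quotient of $\mathbb R^k\setminus0$ by the map $y\mapsto2y$. The model atlases are then periodic:
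$$\psi^\sigma_{2y}(2z)=2\psi^\sigma_y(z).$$
By compactness, the charts of each model atlas have a common bound.

### 2.3 Two approximation results

**Proposition 2.8 (Bounded presentations).** *Let $V$ be framed conical, with types in a fixed finite set, and let $A$ be compact. There is a small PL isotopy, supported near $A$, after which $V$ is bounded near $A$. If $V$ has an atlas flat along some $\Gamma=(\Gamma_j)$, the result can be taken flat along $\Gamma$.*

*Proof.* We use descending induction on $k$. We work on a compact neighbourhood of $A$, which we shrink slightly at each step. Suppose that $V$ and its atlas are bounded on an open set $O\supset Z_{k+1}$.

Choose an open set $O'$ with $Z_{k+1}\subset O'\Subset O$. The set $S=Z_k\setminus O'$ is compact. We treat its types separately, so let all its points have type $\sigma$.

Choose a neighbourhood $N$ of $S$, disjoint from $Z_{k+1}$, on which the atlas is pulled back along a single chart $\psi$. Shrink $N$ and $O$, keeping $\overline{O'}\subset O$, so that $\psi$ is bounded on $N\cap O$ and flat along $\Gamma$. Let $\beta$ be a bounded function that is supported in $N$, equals $1$ near $S$, and is flat along the sets $\Gamma_j\cup\pi_jZ_j$.

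Near the support of $\beta$, let $\psi'$ be the linear interpolation of $\psi$ on a very fine Freudenthal–Kuhn triangulation of $\mathbb R^n$. Each top simplex has an edge parallel to each axis, so the partial derivatives of $\psi'$ are difference quotients of $\psi$. Hence $\psi'$ is framed and flat along $\Gamma$. It is also bounded, and as close to $\psi$ as we wish. Put, componentwise,
$$\chi=\operatorname{med}(\psi-\beta,\ \psi',\ \psi+\beta).$$

Suppose $\chi(x)$ has a type of dimension $j$ in $V_\sigma$. Then $x$ is close to $Z_j(V)$, so $\beta$ is independent of $x_1,\dots,x_j$ near $x$. Consequently $(\chi_1,\dots,\chi_j)$ is framed near $x$, and the remaining components of $\chi$ are independent of $x_1,\dots,x_j$. So $\psi^\sigma_{\chi(x)}\circ\chi$ is framed.

On $N$ we may therefore replace $V$ and its atlas by the pullbacks along $\chi$ of $V_\sigma$ and its model atlas. The new data are flat along $\Gamma$. They are bounded on $O$, and also on the interior of $\{\beta=1\}$, where $\chi=\psi'$. These two open sets cover the new $Z_k$.

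Replacing $\beta$ by $\min(\beta,s)$ gives the isotopy. There are at most $n$ steps, so the final bound is uniform. ∎

**Proposition 2.9 (Relative transversality).** *Let $V$ be framed conical outside a compact set $A$, and bounded near $A$. There is a bounded homeomorphism $h$, supported in any given neighbourhood of $A$, such that $h(V)$ is framed conical.*

*Proof.* Suppose $Z_i$ is finite over level $i+1$ for all $i<j$. We arrange the same for $i=j$, enlarging $A$ slightly.

First, $\dim Z_j\le n-j$. For $j=1$ this is clear. For $j>1$, an $(n-j+1)$-dimensional simplex of $Z_{j-1}$ is a graph over level $j$, so $V$ is $(j-1)$-trivial at its interior points.

Let $\beta\geq0$ be a bounded function that is supported near $A$, is flat along the sets $\pi_iZ_i$ with $i<j$, and exceeds $|x_j|$ near $A$. Put
$$h(x)=x+\operatorname{med}(-\beta,x_j,\beta)\,v,$$
where $v$ is a small generic vector in the span of $e_{j+1},\dots,e_n$.

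Near a point of $Z_l\setminus Z_{l+1}$ with $l<j$, the map $h$ has the form $x+\xi(x_{>l})$. Hence $Z_i(hV)\subset hZ_i(V)$ for all $i\le j$.

Injectivity of a projection on a simplex is an open condition. So the loci $hZ_i$ with $i<j$ remain finite over level $i+1$, and so does $hZ_j$ away from $A$.

Near $A$, the kernel of $\pi_{j+1}\circ h$ is spanned by $e_1,\dots,e_{j-1}$ and $e_j-v$. Each simplex of $Z_j$ projects injectively to level $j$, with image of positive codimension. For generic $v$, its directions therefore meet this kernel trivially. ∎

## 3 Finitely many singularities

In this section manifolds are oriented and have codimension $p$. Submanifolds of a ball are proper.

### 3.1 Bounded fillings

**Recollection 3.1 (Block submanifolds).** A *block submanifold* of a finite simplicial complex is a co-oriented subpolyhedron $Y$ that meets each simplex $A$ in a locally flat submanifold of codimension $p$, possibly empty, with boundary $Y\cap\partial A$. We use the following facts ([RS], [BRS, Ch. II], and [Wa] for $p=2$).

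1. Preimages of block submanifolds under simplicial maps are block submanifolds.
2. A block submanifold of a triangulated manifold is a locally flat submanifold. Conversely, a locally flat submanifold is a block submanifold for triangulations in general position.
3. Let $M_p$ be the Thom space of the universal oriented $p$-dimensional block bundle. Cobordism classes of block submanifolds correspond naturally to homotopy classes of maps to $M_p$. The same holds relative to a subcomplex.
4. We have $M_p\simeq K(\mathbb Z,p)$ for $p\le2$. For $p\ge3$, the classifying space of oriented block bundles fibers over $BSG_p$ with fiber $G/PL$, and so has finitely generated homotopy groups. In all cases $M_p$ has a model with finite skeleta.

**Lemma 3.2 (Simplicial approximation with bounded degree).** *Let $P$ be a triangulated ball with bounded vertex degrees. Let $G:P\to X$ be a continuous map to a finite complex, simplicial on $\partial P$. Then $P\cup(\partial P\times[0,s])$, for some $s$, has a triangulation of bounded degree and a simplicial map to $X$ with two properties. On the free boundary they restrict to $\partial P$ and $G$. The map is homotopic, relative to that boundary, to $G$ extended constantly along the collar.*

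*Proof.* Let $P_i$ be the $2^i$-fold edgewise subdivision of $P$. These subdivisions are nested, their degrees are bounded, and their meshes tend to zero.

Attach the collar along $\partial P\times s$, and use $P_s$ on $P$. Triangulate $\partial P\times[i,i+1]$ with $\partial P_i$ and $\partial P_{i+1}$ at its ends, by starring the prisms over the simplices of $\partial P_i$ in order of dimension. The degrees remain bounded.

The extended map sends each simplex of the collar linearly into a simplex of $X$. So the star condition of the simplicial approximation theorem holds at all vertices outside $P$, and on the free boundary it holds with the given values. For large $s$ it holds at the remaining vertices too, since their stars have small images. ∎

**Proposition 3.3 (Bounded fillings).** *Let $B$ be a $k$-simplex and $V\subset B$ a locally flat submanifold. Suppose that $L=\partial V$ is bounded and in general position with respect to the faces of $B$. Then $V$ is cobordant, relative to $L$, to a bounded locally flat submanifold.*

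*Proof.* *Step 1: finitely many patterns.* Take a fine edgewise subdivision $P$ of $B$. Move its vertices slightly, within their faces, into general position with respect to $L$. Then $L$ is a block submanifold of $\partial P$.

Since $L$ is bounded and $P$ is fine, there is a subdivision of $\partial P$ that contains $L$ as a subcomplex and cuts each simplex into boundedly many simplices. Order its vertices.

The *pattern* of a simplex of $\partial P$ is the isomorphism type of the subdivided simplex, with its ordering, its faces, and its co-oriented part of $L$. As $V$ varies, only finitely many patterns occur, and the faces of a pattern are patterns.

Glue one cell for each pattern along these faces. This gives a compact polyhedron $X_0$, a subpolyhedron $Y_0\subset X_0$, and a tautological map $g:\partial B\to X_0$ with $g^{-1}(Y_0)=L$.

Identify the cells of $X_0$ with standard simplices, inductively by coning, and pass to a second derived subdivision in general position. Now $X_0$ is a simplicial complex and $Y_0$ is a block submanifold. None of this depends on $V$.

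Pull this triangulation back along $g$, and extend it over $B$ by starring the other simplices of $P$. We obtain a complex $P^+$ of bounded degree such that $g$ is simplicial on $\partial P^+$. It comes with a homeomorphism $P^+\to B$ that has boundedly many linear pieces on each simplex.

*Step 2: a finite Thom complex.* The space $M_p$ has finite skeleta. So the classifying map of $Y_0$ extends to a $(k+1)$-connected map $X\to M_p$ from a finite complex $X\supset X_0$. Accordingly $Y_0$ extends to a block submanifold $Y\subset X$. The pair $(X,Y)$ does not depend on $V$ either.

The classifying map of $V$ deforms, relative to the boundary, to a map $G:B\to X$ extending $g$.

*Step 3: approximation.* Apply Lemma 3.2 to $P^+$ and $G$, and take the preimage of $Y$. By Recollection 3.1 this is a locally flat submanifold, cobordant to $V$ relative to $L$.

On each simplex it is a linear preimage of one of the finitely many blocks of $Y$, and the triangulation has bounded degree. So it is bounded. It remains bounded when we absorb the collar and return to $B$, since both identifications can be made by bounded homeomorphisms. ∎

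Tame tangle manifolds are not known to be PL manifolds. They are, however, *homotopy manifolds*: all links of simplices have the homotopy type of spheres. Indeed, the links are topological spheres [DD, §3.1]. We handle this by the following embedded form of the resolution in [Su, Co].

**Lemma 3.4 (Resolving homotopy manifolds).** *Let $p\ge3$. Let $V$ be a homotopy manifold in a ball that is a PL manifold near its boundary. Then $V$ is cobordant relative to the boundary, by an embedded homotopy manifold, to a locally flat PL manifold.*

*Proof.* Triangulate the pair so that the locus of non-manifold points is a full subcomplex. Let $A$ be a simplex of maximal dimension in this locus. Its link $L$ in $V$ is a PL manifold and a homotopy sphere.

Such a manifold bounds a contractible PL manifold $F$. In dimension 4 this holds by [KM], and otherwise by the PL Poincaré theorem. By Irwin's theorem [Ir], a contractible manifold embeds in a ball in codimension at least 3, extending any given embedding of its boundary. So $F$ embeds in the cone on the ambient link of $A$, extending $L$.

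Replace the star $\partial A*cL$ by $\partial A*F$. The new links arise from the old ones by exchanging contractible pieces, or are joins of spheres, so they are again homotopy spheres. The cone on $\partial A*(cL\cup F)$ supplies the cobordism.

Doing this for all such $A$ lowers the dimension of the non-manifold locus. We end with a PL manifold, and it is locally flat by Zeeman's unknotting theorem [Ze]. ∎

### 3.2 Substitution

**Construction 3.5 (Substitution schemes).** A *scheme* assigns a closed polyhedron $\widehat V_\sigma\subset\mathbb R^k$ to each type $\sigma$ of dimension $k$ under consideration, and assigns the empty set to the empty type. We impose one condition. Each point $y\ne0$, of type $\tau$ in $V_\sigma$, must have a neighbourhood on which
$$t\widehat V_\sigma=(\psi^\sigma_y)^{-1}\big(t\widehat V_\tau\big)\qquad\text{for all small }t\in2^{\mathbb Z}. \tag{2}$$

Let $V$ have an atlas, and let $A$ be compact. Cover $A$ by finitely many compact neighbourhoods, on each of which the atlas is pulled back along a chart $\psi_x$. By (2) and compactness, the sets $\psi_x^{-1}(t\widehat V_\sigma)$ agree on overlaps for small $t$. They define a polyhedron $V_t$ near $A$.

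If all the $\widehat V_\sigma$ are framed conical, then so is $V_t$, and its types occur among theirs. Moreover $Z_j(V_t)$ lies in any prescribed neighbourhood of $Z_j(V)$ for small $t$. This is because $V_t$ is $k$-trivial throughout the domain of a chart of dimension $k$.

Suppose now that a scheme is given in dimensions less than $k$, and let $\sigma$ have dimension $k$. Apply the construction to $V_\sigma$ on the annulus $1\le|y|\le4$. By periodicity of the model atlas, the sets $t^{-1}(V_\sigma)_t$ agree on their overlaps for small $t$. They form a polyhedron outside a compact set, and *any* extension of it to $\mathbb R^k$ satisfies (2).

All of this applies equally to polyhedra in $\mathbb R^k\times[0,\infty)$, where the extra *time* factor is left unscaled.

**Theorem 3.6 (Reduction to finitely many types).** *For each $n$ and $p$ there is a finite set $\Sigma$ of types with the following property. Let $W$ be the PL model of a tame tangle of codimension $p$ in dimension $n$, and let $A$ be compact. Near $A$ there is a framed conical, locally flat PL manifold $W_1$ with types in $\Sigma$. We can arrange that each $Z_j(W_1)$ lies in a prescribed neighbourhood of $Z_j(W)$, and that $W_1=W$ outside a prescribed neighbourhood of $Z_{p+1}(W)$.*

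*Proof.* Consider all types that occur in tame tangles of codimension $p$. Their cones are contractible homotopy manifolds, and we orient each of them. By induction on $k$ we construct the following for the types of dimension at most $k$.

- A scheme of oriented, locally flat, framed conical manifolds $\widehat V_\sigma$, whose types lie in one finite set $\Sigma_k$.
- If $p\ge3$, a scheme of oriented homotopy manifolds $\widetilde V_\sigma\subset\mathbb R^{\dim\sigma}\times[0,\infty)$. These equal $V_\sigma$ at times near $0$, and equal $\widehat V_\sigma$ at times at least $\dim\sigma$.

We require (2) to respect orientations, with the sign by which the chart compares $V_\sigma$ and $V_\tau$.

The first nonempty type is the point in $\mathbb R^p$, which we leave unchanged. Let $\sigma$ have dimension $k>p$. Construction 3.5 gives $\widehat V$, and also $\widetilde V$ if $p\ge3$, outside a compact set. Choose a large simplex $B$ containing this compact set in its interior.

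The types of $\widehat V$ lie in $\Sigma_{k-1}$. By Proposition 2.8, after an isotopy we may assume that $\widehat V$ is bounded near $\partial B$. The bound is independent of $\sigma$. Record this isotopy in $\widetilde V$ just after time $k-1$. Move $B$ slightly into general position, and put $L=\widehat V\cap\partial B$.

*The manifold $L$ bounds a locally flat manifold in $B$.* For $p\le2$, its cobordism class lies in $\pi_{k-1}K(\mathbb Z,p)$. This group vanishes unless $k=p+1$, and in that case $L$ consists of two points of opposite sign.

For $p\ge3$, consider the part of $\widetilde V$ on $\partial B\times[0,k-\frac12]$, together with $V_\sigma\cap B$ at time $0$. This is a homotopy manifold with boundary $L$, lying in a ball with boundary $\partial B$. Lemma 3.4 turns it into a locally flat filling.

*Completing the step.* By Proposition 3.3 the filling is cobordant, relative to $L$, to a bounded one. Use the bounded filling to extend $\widehat V$ over $B$. If $p\ge3$, use the two cobordisms just obtained to extend $\widetilde V$ over $B\times[0,k-\frac12]$.

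Now $\widehat V$ is bounded near $B$ and framed conical outside $B$. Apply Proposition 2.9 within the region where it is bounded. The resulting homeomorphism has compact support, so it is PL isotopic to the identity with compact support. Record this isotopy in $\widetilde V$ before time $k$.

The resulting $\widehat V_\sigma$ is framed conical. Each of its types either lies in $\Sigma_{k-1}$ or occurs at a bounded point. So one finite set $\Sigma_k$ serves for all $\sigma$.

Finally, put $\Sigma=\Sigma_n$. Choose an atlas on $W$, and let $W_1=W_t$ for small $t$. ∎

## 4 Finitely many coherences

### 4.1 Flattening and general position

Fix a box $B$ and a system $\Gamma=(\Gamma_j)$ as in Terminology 2.3, with $\Gamma_j$ in the interior of $\pi_jB$.

**Lemma 4.1 (Flattening).** *Let $V$ be framed conical near $B$, with $\pi_jZ_j\cap\Gamma_j=\emptyset$ for all $j$. After a small isotopy, $V$ has an atlas near $B$ that is flat along $\Gamma$.*

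*Proof.* Apply Lemma 2.4 in level $j$. We obtain a function $\beta_j$ of $x_{\ge j}$ that is flat along $\Gamma$, equals $1$ near $\Gamma_j$, and vanishes near $\pi_jZ_j$.

We also obtain a function $u_j$ of $x_{\ge j}$ that is flat along $\Gamma$ and as close to $x_j$ as we wish near $B$. Namely, on a fine lattice take
$$u_j=\max_\alpha\,(a_\alpha+R)\beta_\alpha-R,$$
where $a_\alpha$ is a value of $x_j$ on $\alpha$ and $R$ is a constant making all $a_\alpha+R$ positive. Put
$$\Phi_j=\operatorname{med}(x_j-\beta_j,\ u_j,\ x_j+\beta_j).$$

Near $\Gamma_j$ we have $\Phi_j=u_j$. For $i\ne j$, all three arguments are independent of $x_i$ near $\Gamma_i$. So $\Phi=(\Phi_1,\dots,\Phi_n)$ is flat along $\Gamma$.

The map $\Phi$ is close to the identity. So if $\Phi(x)\in Z_k$, then $\Phi_j=x_j$ near $x$ for all $j\le k$. Hence charts of $V$ pull back along $\Phi$ to charts of $\Phi^{-1}(V)$. Truncating the functions $\beta_j$ gives the isotopy. ∎

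**Proposition 4.2 (General position of all projections).** *Let $V$ be framed conical, bounded, and flat along $\Gamma$ near $B$. There is a homeomorphism $H$ of $\mathbb R^n$, inducing a small isotopy of $V$, with the following property. The sets $H(V\cap B)$ and $H(V\cap\partial B)$ are flat along $\Gamma$, and are unions of cells of a mesh whose stars are bounded at every level.*

*Proof.* Put $\mathcal F_1=\{V\cap B,\ V\cap\partial B\}$. Suppose inductively that $\mathcal F_j$ is a finite, bounded collection of compact polyhedra in level $j$.

*Pieces.* Apply Lemma 2.4 in level $j$ to the sets $\Gamma_i\cup\pi_iZ_i$ with $i\ge j$. Take the lattice so fine that $\mathcal F_j$ is defined by boundedly many hyperplanes on each lattice cell.

In each lattice cell that meets $\bigcup\mathcal F_j$, add the hyperplanes defining that cell and the bumps meeting it. The closed cells of these arrangements, their intersections, and the faces of these, will be called *pieces*.

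Each lattice cell meets boundedly many pieces, and each piece has boundedly many faces. The bumps are affine on the pieces, and the members of $\mathcal F_j$ are unions of pieces.

*The perturbation.* Put
$$h_j=\mathrm{id}+\sum_\alpha\beta_\alpha v_\alpha,$$
where the $v_\alpha$ are small generic vectors in the span of $e_{j+1},\dots,e_n$, and the sum runs over the lattice cells just used. Extend $h_j$ to $\mathbb R^n$ by the identity on $x_{<j}$, and replace $V$ by $h_j(V)$.

Near $Z_k$, the map $h_j$ has the form $x+\xi(x_{>k})$. So scaling the vectors $v_\alpha$ gives a small isotopy. Near $\pi_i^{-1}\Gamma_i$, the map $h_j$ commutes with translation in $x_i$, so flatness persists. Let
$$\mathcal F_{j+1}=\{\pi_{j+1}h_j(F): F\text{ a piece}\}.$$

*The collection $\mathcal F_{j+1}$ is bounded.* Let $r=n-j$ be the dimension of level $j+1$. Call a piece *thin* if its image in $\mathcal F_{j+1}$ has dimension less than $r$.

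Consider $r+1$ pieces in lattice cells $\alpha_0,\dots,\alpha_r$, so far apart that the bump of one cell vanishes on the others. Fix all other vectors $v_\alpha$. The images of the pieces are then fixed polytopes translated by $v_{\alpha_0},\dots,v_{\alpha_r}$.

If these pieces are thin, the translations for which their images share a point form a set of dimension at most
$$r+(r+1)(r-1)<(r+1)r.$$
So, for generic vectors, any point lies in the images of thin pieces from only boundedly many lattice cells.

A member of $\mathcal F_{j+1}$ is locally empty or locally everything, except at points in the image of a thin face. Hence only boundedly many members are nontrivial near any point, and $\mathcal F_{j+1}$ is bounded.

*The mesh.* Put $H=h_{n-1}\circ\dots\circ h_1$, and take $h_n=\mathrm{id}$. As *graphs* of level $j$, take those polytopes $h_j(F)$ that project injectively, transported by $h_{j+1},\dots,h_{n-1}$.

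These later maps act on level $j$ through homeomorphisms of level $j+1$. So we do obtain graphs of continuous functions on compact sets. Their domains, and the sets where two of them agree, are transported members of $\mathcal F_{j+1}$.

We argue by descending induction on $j$. Suppose the transported members of $\mathcal F_{j+1}$ are unions of cells. Over each cell, the graphs defined there are then totally ordered, and they extend continuously over its closure. They are thus the walls of a mesh at level $j$.

Every transported piece lies between its lower and upper boundaries, which are unions of graphs. So the transported members of $\mathcal F_j$ are unions of cells, which continues the induction.

At most a bounded number $q$ of graphs pass through any point of level $j$. So a star at level $j$ is at most $2q+1$ times as large as the star of its projection. ∎

### 4.2 Proofs of the theorems

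*Proof of Theorem 1.* Let $(T,Q)$ be a tangle truss, with $W$, $K$ and $\Gamma$ as in Construction 1.5. Choose a box $B$ in the open cube that contains $K$ in its interior.

*Step 1: the new tangle.* Replace $W$ by the manifold $W_1$ of Theorem 3.6. By (1) and compactness, we still have $\pi_jZ_j(W_1)\cap\Gamma_j=\emptyset$.

Now apply Lemma 4.1, Proposition 2.8 and Proposition 4.2, in this order. Before the last step, put $B$ in general position. Each of the three steps is a small isotopy.

We obtain a framed conical, locally flat PL manifold $W'$ near $K$. It extends to a compact manifold with boundary that is flat along $\Gamma$. This compact manifold is refined by a mesh on $\mathbb R^n$ with bounded stars, and the bound depends only on $n$.

*Step 2: its mesh.* Pass to the coarsest mesh of this compact manifold, stratified by its interior and its boundary. Coarsening does not increase the maximal size of a star. By Lemma 1.3, the walls of level $j$ miss $\Gamma_j$.

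Let $c_j^-\le c_j^+$ be the lower and upper boundaries of $K^j$, extended continuously to all of level $j+1$. Over $K^{j+1}$, their graphs lie in $\Gamma_j$. Put
$$K^+=\{\,c_j^--\eta<x_j<c_j^++\eta\ \text{ for all }j\,\}.$$
For small $\eta$, no wall of level $j$ over the projection of $K^+$ comes within $\eta$ of $c_j^\pm$. So the mesh restricts to an open mesh on $K^+$, which is framed homeomorphic to the open cube.

Thus $W'\cap K^+$ is a tame tangle. Let $(T',Q')$ be the truss of its coarsest mesh. Its stars are bounded, and it satisfies the hypotheses of Proposition 1.6. This gives relations satisfying (P1) and (P2).

*Step 3: condition (P3) and faithfulness.* If $x\notin Q$, then the compact set $D(x)$ misses $W$. We may therefore assume that it misses $W'$. This is the first half of (P3).

Let $x\in Q$ have dimension $m$. Then $x$ is a graph over an open cell of level $p+1$. Its dual $D(x)$ is a $p$-disk in a slice on which $x_{>p}$ is constant. This disk meets $W$ in a single interior point, and it misses $Z_{p+1}(W)$.

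We may assume that $W_1=W$ near $D(x)$. During the subsequent small isotopies, the manifold avoids $\partial D(x)$, and near $D(x)$ it remains locally a graph over level $p+1$. So the number of intersection points does not change, and $W'$ meets $D(x)$ exactly once.

This proves faithfulness. Every cell of $Q$ lies in the closure of an $m$-dimensional one, so the second half of (P3) follows from (P1).

Finally, suppose all points of $W$ have transversal dimension at least $r$. Then $Z_{n-r+1}(W)$ is empty, and hence so is $Z_{n-r+1}(W')$. ∎

*Proof of Theorem 2.* Put $n=m+p$ and $N=N(n)$. Let $(T,Q)$ be a singularity that is stable against faithful perturbations. By Theorem 1 we have $\#Q\le N$.

The image of $Q$ in $T^j$ is upward closed, because the closure of a cell projects onto the closure of its base cell. So over a neighbourhood of any point outside this image, the tangle is empty. Since $T$ is normalized, Lemma 1.3 shows that every wall of $T^j$ lies in the image of $Q$.

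There are therefore at most $N$ walls at each level. Each fiber has one more band than it has walls, so
$$\#T^j\le\#T^{j+1}+2N,\qquad\text{and hence}\qquad\#T^1\le1+2nN.$$
There are only finitely many such stratified trusses. A stable singularity is in particular stable against faithful perturbations, so this proves the first two assertions.

Now take any complexity with finite sublevel sets. The truss neighbourhoods produced by Theorem 1 range over a finite set. The complexity of a stable singularity cannot exceed the largest complexity in that set, so again there are only finitely many stable singularities. ∎
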